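# Phase boundary and persistence times of characteristic earthquakes in mean-field fault models

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean-field Ben-Zion–Rice fault, with dynamical weakening $\epsilon$ and conservation parameter $c$, has a Gutenberg–Richter phase and a runaway phase. Dahmen, Ertaş and Ben-Zion placed the boundary of the runaway phase at $c=1/(1+\epsilon)$. We prove that at weak disorder it lies at $c=1-\epsilon$. Below this line weakening never acts. Above it, characteristic earthquakes recur for a time exponential in the number of cells. With arrest stresses redrawn at each failure, this holds for every $\epsilon$. With fixed arrest stresses, it holds for $\epsilon=1/2,2/3,3/4,\dots$ and all $c$ outside an explicit discrete set. For every $\epsilon$ we also obtain the exact weak-disorder exponent of the Gutenberg–Richter lifetime. Finally, with fixed arrest stresses and $c+\epsilon>3/2$, even a finite fault never leaves the runaway phase.

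## I. Introduction

Some fault zones produce earthquakes with a power law distribution of sizes. Others release most of their slip in nearly periodic events that span the fault [1]. The cellular model of Ben-Zion and Rice shows both behaviors [2,3].

Dahmen, Ertaş and Ben-Zion [4] studied the mean-field version of this model by random walk approximations and simulation. They concluded that the Gutenberg–Richter (G-R) phase is the only persistent one when
$$c<c^*=1/(1+\epsilon).$$
For $c>c^*$ they found that a fault of $N$ cells switches back and forth between this phase and a runaway phase, on time scales exponential in $N$. The picture has since been applied to paleoseismic records [5], and the model to the deformation of solids [6].

Preston, Sá Martins and Rundle [7] analyzed single ruptures in a version with redrawn arrest stresses. Without weakening, related threshold networks are exactly solvable [8], in particular through translations of a torus [9]. Stick-slip regimes have recently been located in mean-field models with stress overshoots [10] and with aging [11]. To our knowledge, the boundary and switching times of Ref. [4] have been neither proved nor revised.

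In this paper we show that the runaway phase extends well below $c^*$. The argument of Ref. [4] is that for $c<c^*$ a large earthquake misses the cells that failed just before it. This is correct, but it does not destroy the phase, because later large earthquakes recapture those cells.

Section II defines the model and states the results. Section III proves them. Section IV compares them with earlier work and lists what remains open.

## II. The Model and Summary of Results

We use the rescaled stresses of Ref. [4]. The static threshold is 1. Arrest stresses have mean zero and a density $\rho$ of bounded variation, supported in $[-W/2,W/2]$. Let $0<c,\epsilon<1$, and put
$$a=1-\epsilon,\qquad d_\pm=1\pm W/2,\qquad b_\pm=a\pm W/2,\qquad 0<W<2a .$$
The stress equation of Ref. [4] can be written
$$s_i=s_i(0)+F-(\text{total drop of cell }i),\qquad F=\frac{t}{T_0}+\frac cN(\text{total drop of all cells}),\tag{1}$$
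where $T_0$ is the loading time. We call $F$ the *load*. Equation (1) retains the $1/N$ share that a cell receives from its own failure.

The first failure of a cell in an earthquake is *static*. Its threshold is then lowered until the earthquake ends, and further failures are *dynamic*. Each drop equals the current threshold minus the arrest stress. We treat two versions.

*Quenched model* [4]. The arrest stresses $s_{a,i}$ are drawn once. With $d_i=1-s_{a,i}$, the dynamic threshold is $1-\epsilon d_i$. After failing at load $x$, the cell fails at $x+ad_i$ with drop $ad_i$ if the same earthquake is still in progress. Otherwise it fails at $x+d_i$ with drop $d_i$.

*Annealed model* (as in Ref. [7]). The dynamic threshold is $1-\epsilon$, and each failure draws a new $s_a$. With $d=1-s_a$ and $b=d-\epsilon$, the drop is $d$ if the failure is static and $b$ if it is dynamic. The next failure is at $x+b$ if the same earthquake is still in progress, and otherwise at $x+d$.

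A failure releases a *transfer* equal to $c/N$ times its drop. The order of failures is immaterial [4], so we may feed transfers into $F$ continuously. An earthquake then occupies a load interval $[B,E]$, like a busy period of a queue. Its *length* $E-B$ is proportional to its moment. Let $A(I)$ be the transfer released at loads in $I$. We use three elementary facts.

- **(Q1)** If $A[F',F]>F-F'$, an earthquake is in progress at $F$.
- **(Q2)** An earthquake begun at $B$ has pending transfer $Q(F)=A[B,F]-(F-B)$, and it ends when $Q$ vanishes.
- **(Q3)** Over a load interval of length $x$, the total drop of a cell is within $d_+$ of $x$. Hence earthquake lengths are bounded, and $t/T_0=(1-c)F+O(1)$. A fraction $p$ of the cells releases transfer $O(p)$ in any bounded interval.

In the quenched model, the *G-R law* and the *runaway law* have independent stresses, uniform on $[s_{a,i},1]$ and on $[s_{a,i},1-\epsilon d_i]$ respectively [4]. In the annealed model the stresses are again independent. There $1-s$ has law $\pi_0$ under the G-R law, and $1-\epsilon-s$ has law $\pi$ under the runaway law, where
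$$\pi_0(dz)=\mathbb P(d>z)\,dz,\qquad \pi(dy)=a^{-1}\mathbb P(b>y)\,dy\qquad(y,z\ge0).$$
Two measures are *$\eta$-close* if their distribution functions differ by at most $\eta$. A set of cells is identified with its empirical measure, with mass $1/N$ per cell.

**(A) The Gutenberg–Richter phase.** Write $D(p\|r)=p\ln\frac pr+(1-p)\ln\frac{1-p}{1-r}$. For $c>a$ define
$$\mathcal I=D(a/c\,\|\,a)=\frac{1-\epsilon}{c}\ln\frac1c+\frac{c+\epsilon-1}{c}\ln\frac{c+\epsilon-1}{c\epsilon}.\tag{2}$$

In the quenched model, let $T$ be the time of the first dynamic failure. This is the switching criterion of Ref. [4]. In the annealed model we treat the completed switch. There $T$ is the total time spent $\eta$-close to the G-R law before the resting fault first becomes $\eta$-close to the runaway law. Here $\eta>0$ is fixed and sufficiently small, depending on $c,\epsilon,\rho$.

**Theorem 1.** *The following hold in both models.*

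*(a) If $c<b_-/d_+$, no dynamic failure ever occurs, for any $N$ and any initial state.*

*(b) If $c>1-\epsilon$, there are $C,W_0>0$, depending only on $c$ and $\epsilon$, with the following property. For $W\le W_0$, starting from the G-R law,*
$$\left|N^{-1}\ln(T/T_0)-\mathcal I\right|\le CW$$
*with probability tending to one as $N\to\infty$.*

**(B) The runaway phase.** Put $S=c\epsilon/(1-c)$ and $E_0=0$. We say that the fault *runs away for $n$ cycles with tolerance $\eta$* if there are earthquakes $[B_k,E_k]$, $1\le k\le n$, called *main shocks*, such that:

- each ruptures at least $(1-\eta)N$ cells;
- at most $\eta N$ cells fail between two successive main shocks;
- $|B_k-E_{k-1}-\epsilon|\le\eta$ and $|E_k-B_k-S|\le\eta$.

**Theorem 2.** *Start from the runaway law. In each case below there is $\gamma>0$ such that, for large $N$, the fault runs away for $e^{\gamma N}$ cycles with probability at least $1-e^{-\gamma N}$.*

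*(a) Quenched model. Let $\epsilon=1-1/q$ with $q\ge2$ an integer. Let $c>1-\epsilon$ and $\Delta=(c-a)/(1-c)$, and assume*
$$l\Delta\notin a\mathbb Z\quad\text{for all integers }1\le l\le\epsilon/\Delta.\tag{3}$$
*Let $W\le W_0(c,\epsilon)$. The tolerance is $C(c,\epsilon)W$, and the $d_i\in[d_-,d_+]$ may be arbitrary.*

*(b) Annealed model. Let $\epsilon$ and $W$ be arbitrary, and let $c>b_+/d_+$. The tolerance is any fixed $\eta>0$.*

Both $b_-/d_+$ and $b_+/d_+$ tend to $1-\epsilon$ as $W\to0$. Theorems 1(a) and 2 therefore identify the weak-disorder boundary. For $\epsilon=1/2$, the value simulated in Ref. [4], it moves from $2/3$ to $1/2$. Condition (3) then excludes only $c=2/3,\,3/5,\,4/7,\dots$.

**Theorem 3.** *In the quenched model, let $c+\epsilon>3/2$ and $W\le W_0(c,\epsilon)$. For every $N$, an earthquake that ruptures all cells is followed by another such earthquake within time $d_+T_0$. The fault therefore never returns to the G-R phase.*

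## III. Analysis of the model

### A. Gutenberg–Richter Phase

Until its first dynamic failure, an earthquake breaks each cell at most once, so it releases transfer at most $cd_+$. A dynamic failure requires the earthquake to reach length at least $b_-$, since $ad_-\ge b_-$. This proves Theorem 1(a).

For part (b), consider the *free process*, in which every failure is static. Its cells are independent as functions of the load, and they are stationary under the G-R law. It agrees with the true process until the first dynamic failure.

*Lower bound on $T$.* By (Q2), the first dynamic failure requires at least $Nb_-/(cd_+)$ cells to have a free failure in some interval of length $b_-$. So does a state $\eta$-close to the runaway law, because $b_-/a-2\eta>b_-/(cd_+)$ for small $\eta$.

Every such interval lies in one of the intervals $[jW,jW+b_+]$, $j=0,1,\dots$. A cell fails in a given one with probability at most $b_+/d_-$. By Chernoff's bound, the required number of cells do so with probability at most
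$$\exp\Big[-N\,D\Big(\frac{b_-}{cd_+}\,\Big\|\,\frac{b_+}{d_-}\Big)\Big]=e^{-N(\mathcal I+O(W))}.$$
With high probability, neither event occurs before load $F_1=e^{N(\mathcal I-CW)}$.

By (Q3), the fault rests during a set of loads of measure $(1-c)F_1+O(1)$. By stationarity and Markov's inequality, the loads at which the annealed free process is not $\eta$-close to the G-R law have measure $o(F_1)$ with high probability. This gives the lower bound in both models.

*Upper bound, quenched model.* Let $\phi_i(x)$ be the distance from load $x$ to the next free failure of cell $i$, divided by $d_i$. Then $\phi_i(x)=\phi_i(0)-x/d_i$ modulo 1. At fixed $x$ these phases are independent, uniform, and independent of the $d_i$.

Put $h=(1+W)d_+/(cd_-)$ and $\ell=a+2W$. Let $\mathcal A_x$ be the event that, for every $u\le\ell$, at least $(hu-W^2)N$ phases are at most $u$. On this event the free process satisfies
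$$A[x,x+ud_+]\ge cd_-(hu-W^2)>ud_+\qquad(W\le u\le\ell).$$
By (Q1) it has an earthquake longer than $ad_+$. So the true process has a dynamic failure by load $x+2$.

Condition on exactly $\lceil h\ell N\rceil$ phases lying in $[0,\ell]$. Stirling's formula and the Glivenko–Cantelli theorem then give
$$p:=\mathbb P(\mathcal A_x)\ge e^{-N[D(h\ell\|\ell)+o(1)]}\ge e^{-N(\mathcal I+CW)} .$$

The density of $1/d_i$ has bounded variation. A Riemann sum estimate shows that $(x-x')/d_i$ modulo 1 has density at most $1+C_\rho/|x-x'|$. For distinct multiples $x,x'$ of $N^2$ it follows that
$$\mathbb P(\mathcal A_x\cap\mathcal A_{x'})\le(1+C_\rho N^{-2})^Np^2=(1+o(1))p^2 .$$
By Chebyshev's inequality, $\mathcal A_x$ occurs with high probability at one of the first $N/p$ multiples. This proves the bound. The annealed upper bound is proved in Sec. III C.

### B. Runaway Phase

#### 1. Fixed arrest stresses

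We prove Theorem 2(a). Note that $S=a+\Delta$. A cycle thus takes load $S+\epsilon=1+\Delta$, whereas a cell left outside the main shocks fails at spacings close to 1. This mismatch brings the cell back.

Put $J=\lfloor\epsilon/\Delta\rfloor+1$, so that
$$\epsilon<J\Delta<1+\Delta.\tag{4}$$
Let $2g$ be the smallest of $a$ and the distances from $\Delta,\dots,(J-1)\Delta$ to $a\mathbb Z$. By (3), $g>0$.

Since $1=qa$, both failure spacings of cell $i$ are multiples of $ad_i$. Whatever the other cells do, its failure loads lie in a fixed translate $\Lambda_i$ of $ad_i\mathbb Z$. Under the runaway law these translates are independent and uniform. Define
$$\mu(I)=\frac1N\sum_i ad_i\,\#(\Lambda_i\cap I),\qquad \delta=\frac{(c-a)W}{2},\qquad\gamma=\frac{\delta^2}{20}.$$
Each summand has mean $|I|$ and range at most 1. Hoeffding's inequality gives
$$\mathbb P\big(|\mu[0,x]-x|>\delta/4\big)\le2e^{-N\delta^2/8}.$$
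Take a union bound over a grid of mesh $\delta/4$ and use monotonicity. With probability at least $1-e^{-\gamma N}$,
$$\big|\mu(I)-|I|\big|\le\delta\quad\text{for all intervals }I\subset[0,(S+3)e^{\gamma N}].\tag{5}$$
The rest of the argument is deterministic.

Put $X_k=E_{k-1}+\epsilon$, and regard all cells as having failed in main shock 0. We prove the following by induction, with a constant $C_1$ to be chosen.

1. An earthquake is in progress at $X_k+2W$; we call it main shock $k$. It satisfies $|B_k-X_k|\le C_1W$ and $|E_k-X_k-S|\le C_1W$. No dynamic failure occurs in $(E_{k-1},B_k)$.
2. A cell that failed in main shock $k-1$ fails in main shock $k$, unless its first failure after $E_{k-1}$ lies in $[X_k-W,X_k+2W]$.

Call the cells with such a failure *precursors* of cycle $k$. By (5) their fraction is at most $8W/a$. Below, $O(W)$ has a constant independent of $C_1$, while $O_1(W)$ may depend on $C_1$.

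*Step 1: cells left out.* Assume both statements for cycles before $k$. Call a cell a *stray* if it missed main shock $k-1$. Suppose it failed in main shock $j-1$ and missed shocks $j,\dots,k-1$. It was then a precursor, failing at some load $x_0=X_j+O(W)$. Its later failures up to $E_{k-1}$ are static, at the loads $x_0+nd_i$.

If $k-j\ge J$, then
$$x_0+Jd_i=X_{j+J}-J\Delta+O_1(W).$$
Up to errors $O_1(W)$, main shock $j+J-1$ occupies $[X_{j+J}-1-\Delta,\ X_{j+J}-\epsilon]$. By (4) the cell fails in that shock when $W$ is small, a contradiction. Hence $l=k-j<J$, and the fraction of strays is at most $8JW/a$.

Moreover $X_k-x_0=l(1+\Delta)+O_1(W)$, and $1\in a\mathbb Z$. So the lattice of a stray is at distance at least $2g-O_1(W)$ from $X_k$. It has no point in $[X_k,X_k+g]$.

*Step 2: onset.* A cell that is not a stray next fails, statically, at the unique point of $\Lambda_i$ in $(E_{k-1}+\epsilon d_i,\,E_{k-1}+d_i]$. This interval contains $[X_k+W,X_k+g]$ and lies inside $[X_k-W,X_k+a+W]$.

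By Step 1, every lattice point in $[X_k+W,X_k+g]$ is therefore a static failure. Thus
$$A[X_k+W,X_k+x]\ge\frac ca(x-W-\delta)>x-W\qquad(2W\le x\le g).$$
By (Q1), an earthquake is in progress throughout $[X_k+2W,X_k+g]$.

Only strays and precursors fail in $(E_{k-1},X_k+2W]$, and they release transfer $O(W)$. So no dynamic failure occurs there, and $B_k=X_k+O(W)$.

*Step 3: arrest.* While this earthquake lasts, every other cell fails at each of its lattice points beyond $X_k+2W$. Each point contributes a drop $ad_i$, and the first contributes a further $\epsilon d_i$. By (5) and (Q2),
$$Q(X_k+x)=cx+c\epsilon\min(x/a,1)-x+O(W).$$
The main term equals $(c/a-1)x$ for $x\le a$, and $(1-c)(S-x)$ for $x\ge a$. It is bounded away from zero on $[g,a]$. Hence $E_k=X_k+S+O(W)$. Since $S>a$, all these cells fail before the earthquake ends.

The errors in $B_k$ and $E_k$ do not depend on $C_1$. We choose $C_1$ to dominate them, and then take $W$ small. This closes the induction. Only strays and precursors can miss main shock $k$ or fail in the gap before it, so Theorem 2(a) follows. ∎

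#### 2. Redrawn arrest stresses

In this subsection constants may depend on $\rho$ and on the measure $\xi$ below. We use the renewal theorem in the following form [12]. If the steps have a density and finite mean, consider the distance from $t$ to the next point together with the length of the step covering $t$. This pair converges in total variation to its stationary law.

Start a renewal sequence with steps $b$ from a point distributed according to a finite measure $\xi$. Let $\xi_t$ be the distribution of the distance from $t$ to the next point. Define
$$V_\xi(x)=\epsilon\,\xi[0,x]+a\times(\text{mean number of points in }[0,x]).$$
This is the mean drop up to $x$ when the first failure is static and the others are dynamic. We have $V_\xi(x)\ge\xi[0,x]$, with equality for $x<b_-$. Also $\pi_t=\pi$ and $V_\pi(x)=x+\epsilon\pi[0,x]$.

A *seed* is a measure $\xi$ with bounded density on $[0,L]$, $L\ge b_+$, such that for some $\kappa>0$
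$$cV_\xi(x)\ge(1+\kappa)x\quad(x\le L),\qquad cV_{\xi_t}(x)\ge(1+\kappa)x\quad(x\le b_+,\ t\ge L).\tag{6}$$

A fault at rest at load $F_0$ is *$(\xi,\eta)$-seeded* if there are $X\in[F_0,F_0+\epsilon]$ and a division of the cells into two groups such that:

- the next failure loads of group 1, measured from $X$, are $\eta$-close to $\xi$;
- those of group 2, measured from $F_0$, are $\eta$-close to a measure $\zeta\le\pi_0$.

**Lemma.** *For each seed $\xi$ there is $\eta_0>0$ with the following property. Given $0<\eta\le\eta_0$ and $\eta'>0$, there are $K$ and $\gamma>0$ such that, for large $N$, any $(\xi,\eta)$-seeded fault does the following with probability at least $1-e^{-\gamma N}$. Within bounded load it undergoes $K$ large earthquakes, and the last leaves it $\eta'$-close to the runaway law.*

*If $\xi=\pi$, $X=F_0+\epsilon$ and group 2 is empty, these earthquakes form $K$ runaway cycles with tolerance $C\eta$.*

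*Proof.* Constants $C$ do not depend on $\eta$ or $K$, while $C_K$ may depend on $K$. We choose $\eta_0$ first, then $K$, and last a sampling tolerance $\delta\ll\eta$. Put $w_0=4\eta/\kappa$. The *core* consists of the cells of group 1 that are due in $X+[w_0,L]$. Its measure $\xi'$ is $C\eta$-close to $\xi$.

*Step 1: smoothing.* The quantity $V_\xi(x)$ is the integral against $\xi$ of a bounded monotone function. Hence $|V_{\xi'}-V_\xi|\le C\eta$ on bounded ranges.

A stronger estimate holds for $t\ge L$. Let $f$ be the density of $b$, and let $u=\sum_{n\ge1}f^{*n}$. For a sequence started at $y\le L$, the distance from $t$ to the next point has density
$$r\mapsto f(t+r-y)+\int_{v\le t}f(t+r-v)\,u(v-y)\,dv .$$
The function $u$ is the convolution of $f$ with the renewal measure. It is therefore bounded, and has uniformly bounded variation on intervals of length $L$. So the displayed density is bounded and has bounded variation in $y$, uniformly in $t$ and $r$.

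Integration by parts shows that the densities of $\xi'_t$ and $\xi_t$ differ by at most $C\eta$. For small $\eta_0$ and $t\ge L$ we obtain, on bounded ranges of $x$,
$$|V_{\xi'_t}(x)-V_{\xi_t}(x)|\le C\eta x,\qquad\text{and so}\qquad cV_{\xi'_t}(x)\ge(1+\kappa/2)x\quad(x\le b_+).\tag{7}$$
The error vanishes with $x$. This keeps the initial error $\eta$ from being amplified in later cycles.

*Step 2: sampling.* Attach to each cell its sequence of future draws. On the bounded load range needed for $K$ cycles, the following hold outside an event of exponentially small probability.

- **(i)** The drops assigned to any interval $(t,t+x]$ by the renewal sequences of the core, with $\epsilon$ added at each cell's first point there, sum to within $\delta N$ of $NV_{\xi'_t}(x)$. Here $t=0$ or $t\ge L$.
- **(ii)** In any interval, the first drops of group 1 and the free drops of group 2 each sum to within $\delta N$ of their means.
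- **(iii)** For any interval $I$, at most $(C_K|I|+\delta)N$ draws are made at a load $x$ with $x+d\in I$.

All these quantities are monotone in the interval, so finitely many test intervals suffice. Statements (i) and (ii) follow from Hoeffding's inequality. For (iii), reveal the draws chronologically. There are at most $C_KN$ of them, and each has conditional probability at most $\|f\|_\infty|I|$ of hitting $I$. Azuma's inequality then applies.

*Step 3: main shocks.* For $x<b_-$, first failures alone give $A(X+[0,x])\ge(1+\kappa)x-3\eta$. By (Q1), an earthquake is in progress on $X+[w_0,b_-)$. While it lasts, the core follows its renewal sequences, so $A(X+[0,x])\ge(1+\kappa)x-C\eta$ for $x\le L$. It therefore lasts beyond $X+L$ and ruptures the whole core. This is main shock 1.

Call a cell *displaced* if it has failed in a main shock and later outside the main shocks. Suppose that $k$ main shocks have occurred and that the displaced fraction is at most $C_K\delta$. Put $t_k=E_k-X-(k-1)\epsilon\ge L$. An undisplaced core cell is next due at $E_k+\epsilon$ plus the distance from $t_k$ to its next renewal point.

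By (7) and (i),
$$A(E_k+\epsilon+[0,x])\ge(1+\kappa/2)x-C_K\delta\tag{8}$$
for $x<b_-$. So an earthquake is in progress from $E_k+\epsilon+w_k$ on, with a deterministic $w_k=C_K\delta$. This is main shock $k+1$.

A cell that failed in shock $k$ is due in $E_k+\epsilon+(0,b_+]$. By (iii), only a fraction $C_K\delta$ of the cells are due in the initial window of length $w_k$. Discarding these, (8) extends to $x\le b_+$. By (Q2),
$$E_{k+1}\ge E_k+d_++\kappa b_+/4.\tag{9}$$
Only cells in that window can be newly displaced. The induction thus continues for $K$ steps, with $C_K$ enlarged at each step.

*Step 4: capture.* No earthquake other than the main shocks reaches length $b_-$. Otherwise, consider the initial stretch of length $b_-$ of the first one that does. Three kinds of cells can fail there: displaced cells, non-core cells of group 1, and cells of group 2 that have so far failed only statically.

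Since $\zeta\le\pi_0$ and $\pi_0$ is stationary for the free process, (ii) bounds the transfer of the last kind by $cb_-+C\eta$. The total is at most $cb_-+C\eta+C_K\delta<b_-$, contradicting (Q2).

A cell therefore fails only statically until it first fails in a main shock. Let $x_k$ be its first failure after $E_k$, and suppose it misses shock $k+1$. By (9), $x_k<B_{k+1}$. Its following failure lies beyond $E_k+d_->B_{k+1}$, so it must be $x_{k+1}$. Using (9) again,
$$x_{k+1}-E_{k+1}\le x_k-E_k-\kappa b_+/4 .$$
But $0<x_k-E_k\le d_+$. Hence every cell has failed in one of the first $K_1=\lceil4d_+/(\kappa b_+)\rceil+1$ main shocks. All undisplaced cells fail in shock $K_1$ and in every later one.

*Step 5: mixing.* Condition on the history up to the stopping load $E_{K_1}$. Extend the cells that failed in this shock by independent renewal sequences. Until displaced, they follow these sequences, with a common delay $\epsilon$ per cycle. By (9), each cycle advances $t_k$ by at least $b_+$.

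Choose $K$ so that, after a renewal time of at least $(K-K_1)b_+$, the distance to the next point is $\eta'/4$-close to $\pi$ in law. By Hoeffding's inequality as in Step 2, the sampling error is at most $\eta'/4$, uniformly over the possible values of $t_K$, outside an exponentially small event. Taking $C_K\delta\le\eta'/4$ proves the first assertion.

For the second assertion, the displaced and non-core cells form a fraction $O(\eta)$. Only they can miss a main shock, fail between main shocks, or fail in $(E_k,E_k+\epsilon)$. Hence $B_{k+1}=E_k+\epsilon+O(\eta)$. By Step 1 and (i),
$$Q(E_k+\epsilon+x)=cV_\pi(x)-x+O(\eta).$$
For $x\ge b_+$ the main term is $(1-c)(S-x)$. So the length is $S+O(\eta)$. ∎

Since $\pi$ has a nonincreasing density, $V_\pi(x)/x$ is nonincreasing. Thus $\pi$ is a seed with $L=b_+$ exactly when $c(b_++\epsilon)>b_+$, that is, when $c>b_+/d_+$.

A sample from the runaway law is $\eta$-close to that law, except with exponentially small probability. Apply the Lemma repeatedly with $\eta'=\eta$, take a union bound, and decrease $\gamma$. This proves Theorem 2(b). ∎

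#### 3. Permanent runaway

We prove Theorem 3. Its hypothesis implies $\epsilon>1/2$.

Let an earthquake that ruptures all cells end at load 0. Cell $i$ next fails at some $x_i\in(\epsilon d_i,d_i]$. Let $[B,E]$ be the earthquake containing the largest $x_i$, so that $\epsilon d_-<B\le d_+$. Suppose that it misses a cell. Then $E<B+d_+$.

Give cell $i$ the weight $cd_i/N$, and let $M$ be the total weight of the cells with $x_i\ge B$. The other cells fail in $(\epsilon d_-,B)$, and the fault is at rest just before $B$. By (Q1),
$$M\ge R-O(W),\qquad R:=c+\epsilon-B<1 .$$

Each drop equals the load elapsed since the previous failure of the same cell. A cell with $x_i\ge B$ therefore drops by more than $E-ad_i$ during $[B,E]$. Together these cells release at least $M(E-a)-O(W)$. Note that $E>a$ for small $W$. Put
$$G=2\epsilon R+B-1-\epsilon .$$

*Case $E\le1+\epsilon$.* By (Q2), $R(E-a)-E+B\le O(W)$. The left side decreases with $E$ and equals $G$ at $E=1+\epsilon$. So $G\le O(W)$.

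*Case $E>1+\epsilon$.* We also count the cells with $x_i<B$ that fail again. A missed cell last failed in $(E-d_+,B)$. By (Q1), those whose last failure was static have weight at most $B-E+d_+$. Dynamic failures in $(0,B)$ occur only beyond $d_-$, so the other missed cells have weight at most $W/a$. Therefore
$$E-B\ge M(E-a)+(c-M)-(B+1-E)-O(W).$$
Since $E-a>2\epsilon>1$, this gives $R(2\epsilon-1)+c-1\le O(W)$. The left side equals $G$.

In both cases $G\le O(W)$. However,
$$G=2\epsilon\,(c+\epsilon-3/2)+(2\epsilon-1)(1-B)\ge2\epsilon\,(c+\epsilon-3/2)-W .$$
For small $W$ this is a contradiction, so every cell fails in $[B,E]$. ∎

### C. Nucleation of the Runaway Phase

It remains to prove the annealed upper bound in Theorem 1(b). We construct a seed, and a path to it along which no dynamic failure occurs.

*The seed.* Let $L=b_++W$ and $h=(1+\theta)/c$, with $\theta>0$ small. Let $\xi$ have constant density $h$ on $[0,L]$. For small $W$ we have $L\le2b_-$ and $hL<1$. The first condition in (6) holds with $\kappa=\theta$.

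The measure $\xi$ dominates $ha\pi$. It is dominated by the sum of $ha\pi$ and the translate of $ha\pi$ by $b_-$. Hence
$$ha\pi\le\xi_t\le2ha\pi\qquad(t\ge L).$$
The lower bound gives the second condition in (6) for $x\le b_-$. For $b_-\le x\le b_+$, use the upper bound and $a\pi(b_-,b_+]=W/2$:
$$cV_{\xi_t}(x)\ge c\,\xi_t[0,b_-]\ge ch(L-W)=(1+\theta)b_+ .$$
So $\xi$ is a seed. Let $\eta_0$ be its tolerance in the Lemma.

*The path.* Suppose that the fault is at rest and $\eta$-close to the G-R law. Label this load $-K_0$, with $K_0$ large. In the free process, let $z$ be the first failure of a cell at a nonnegative load, and let $d'$ be the step ending at $z$. With $\sigma^2$ the variance of $\rho$, define
$$Y_1(z,d')=\frac1c\Big[1+\theta-\frac{4\theta}{\sigma^2}\,z\,(d'-1)\Big],\qquad h_0=\frac{1-hL}{1-L}<1 .$$
Set $Y=Y_1(z,d')$ if $z\le L$, and $Y=h_0$ otherwise. Take $\theta$ so small that $Y_1>1$ whenever $|z|\le2$. Reweight the free path of each cell $i$ by $Y/\mathbb E_iY$, where $\mathbb E_i$ is its original expectation.

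In stationarity and given $z\le L$, the step $d'$ has the law of $d$. So $\mathbb EY=1$, and the reweighted law of $z$ is $\xi+h_0\pi_0|_{(L,\infty)}$. By the renewal theorem, both statements hold in the limit $K_0\to\infty$, uniformly in $i$.

We claim that for a free failure at any load $x<0$, with draw $d$,
$$\mathbb E[Y\mid x]\le\frac{1-\theta}c,\qquad\mathbb E[dY\mid x]\le\frac{1-\theta}c.\tag{10}$$

First let $x\ge-d_+$. If $x+d\in[0,L]$, then $Y=Y_1(x+d,d)$. Otherwise $z>L$, because $2d_--d_+>L$, and so $Y=h_0$. In all cases $Y\le Y_1(x+d,d)$. Now
$$\mathbb E[(x+d)(d-1)]=\sigma^2,\qquad \mathbb E[d(x+d)(d-1)]\ge\sigma^2/2 .$$
The inequality holds because $d\mapsto d(x+d)$ has derivative at least $1/2$. This proves (10) for $x\ge-d_+$. For earlier $x$, condition on the next failure and use induction, together with $\mathbb Ed=1$.

Under the original law, the mean number of free failures per cell in an interval $I$ is $|I|+O(\eta)$. By (10), the reweighted mean transfer in $I\subset[-K_0,0)$ is at most
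$$(1-\theta)(1+o(1))(|I|+C\eta),$$
where $o(1)$ refers to $K_0\to\infty$.

Fix $\eta_1\ll\min(\eta_0,b_-)$. Then take $K_0$ large and $\eta\ll\theta\eta_1$. With reweighted probability tending to one, every interval of length $\eta_1$ in $[-K_0,0)$ has transfer less than $\eta_1$.

On this event no earthquake reaches length $\eta_1$ before load 0, so the free process is the true one. The fault is at rest at some load in $[-\eta_1,0)$; let $F_0$ be the first. Only a fraction $O(\eta_1)$ of the cells fail in $[F_0,0)$. With reweighted probability tending to one, the state at $F_0$ is therefore $(\xi,\eta_0)$-seeded, with $X=F_0$ and group 1 given by $z\le L$.

*The cost.* Under the reweighted law, the logarithm of the likelihood ratio is a sum of $N$ bounded independent terms. Their means tend to the stationary value $\mathbb E[Y\ln Y]$ as $K_0\to\infty$. As $\theta\to0$, this value tends to
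$$D(L/c\,\|\,L)=\mathcal I+O(W).$$
With $\theta$ small and $K_0$ large, the original probability of reaching a seeded state is thus at least $e^{-N(\mathcal I+CW)}$. Here $C$ depends only on $c$ and $\epsilon$. By the strong Markov property and the Lemma, the fault then becomes $\eta$-close to the runaway law with probability at least $1/2$.

An attempt takes bounded load, and these estimates are uniform over its starting state. After each failed attempt, begin another at the next rest state that is $\eta$-close to the G-R law. Then $T/T_0$ is at most a constant times the number of attempts. With high probability this number is below $e^{N(\mathcal I+(C+1)W)}$. This completes the proof of Theorem 1. ∎

## IV. Discussion

Within the hypotheses of the theorems, the weak-disorder phase diagram is organized by $c+\epsilon$.

| Region | Behavior |
|---|---|
| $c+\epsilon<1$ | Weakening never acts. |
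| $c+\epsilon>1$ | Both phases persist for at least exponentially long times. |
| $c+\epsilon>3/2$ | The runaway phase is permanent at every $N$. |

This changes the conclusions of Ref. [4] in three ways.

First, the strip $1-\epsilon<c<1/(1+\epsilon)$ supports characteristic earthquakes. The line $c^*$ keeps a narrower meaning. It is the condition $\Delta=\epsilon$, above which $J=1$ and every precursor is recaptured at once. Below it recapture takes several cycles, but each main shock still ruptures a fraction $1-O(W)$ of the fault. For the parameters $\epsilon=1/2$ and $W=2/19$ of Ref. [4], the annealed boundary lies between $0.425$ and $0.525$, compared with $c^*=2/3$.

Second, Eq. (2) replaces the estimated exponent $a(a+c)(1-c)^2/(2c^2)$. At $\epsilon=1/2$ and $c=0.73$ that estimate gives $0.042$, whereas $\mathcal I=0.070$. Their ratio tends to $1-a^2$ as $c\to1$, so they differ even near criticality. The nucleation size $(1-\epsilon)N/c$ proposed in Ref. [4] does give the correct exponent when its probability is evaluated exactly.

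Third, the return time to the G-R phase is infinite in part of the region where two-way switching was predicted.

The first-passage description of an earthquake comes from Refs. [4,7], and $Q$ corresponds to the stress excess of Ref. [7]. The quenched free process is a queue with periodic sources [13], and its torus description parallels Ref. [9]. The new steps are the recapture arguments, the nucleation path and the permanence inequality. Switching between synchronous and asynchronous states also occurs in the neural network of DeVille and Peskin [14], which has no weakening.

Several questions remain open. For fixed arrest stresses, Theorem 2 does not cover general $\epsilon$, where the lattices $\Lambda_i$ are lost, or the values of $c$ excluded by (3). We have no upper bound on the runaway lifetime, and we do not claim that the line $c+\epsilon=3/2$ is sharp. Finally, the rates $\gamma$ obtained here are small, so Theorem 2 makes no prediction for the few hundred cells simulated in Ref. [4].
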